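\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{subsection}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\iso}{\buildrel\sim\over\rightarrow}
\newcommand{\half}{{\textstyle\frac12}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{The $\varepsilon$-connection as a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Beilinson, Bloch and Esnault which factors the Gau\ss-Manin determinant of a family of curves into local $\varepsilon$-factors. The local connection is defined by a commutator. The Jacobi identity makes it well defined and flat, and the product formula is read off from the definition. The base is arbitrary, and the explicit formula at admissible singularities is included.
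\end{abstract}

\maketitle

\begin{quote}
``Our life is frittered away by detail.''\newline
H.~D.~Thoreau, {\it Walden}
\end{quote}

\medskip
\centerline{Table of contents}
\medskip

\hskip 2cm 1. Introduction

\hskip 2cm 2. Traces and determinant lines

\hskip 2cm 3. The commutator splitting

\hskip 2cm 4. The connection and the product formula

\hskip 2cm 5. Explicit formulas

\section{Introduction}

\subsection{}
Consider an $\ell$-adic local system on a curve over a finite field. Once a rational 1-form is chosen, the determinant of Frobenius on its cohomology splits into a product of local constants \cite{D2}, \cite{L}. These constants are multiplicative in exact sequences and, in virtual rank 0, invariant under induction.

Beilinson, Bloch and Esnault \cite{BBE} built a theory of the same shape for vector bundles with connection. The local constants become graded lines with a flat connection, and Frobenius is replaced by the Gau\ss-Manin connection. The lines are easy to define; the work lies in the connection. Our purpose is to obtain it, with its properties, from a page of algebra.

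\subsection{}\label{main}
Let $k$ be a field of characteristic 0 and $R$ any commutative $k$-algebra. A {\it family} $(F,V,\nabla)$ over $R$ consists of a topological $R$-algebra $F$ which, flat locally on $\Spec R$, is a finite product of copies of $R((t))$, a finitely generated projective $F$-module $V$, and a connection $\nabla$ on $V$ relative to $R$. Invertible relative 1-forms make up a functor $\omega(F)^\times$ on $R$-algebras. For such a form $\nu$ put
$$\tau=\nu^{-1},\qquad P=\nabla(\tau).$$
The family is {\it nice} ($\varepsilon$-nice in \cite{BBE}) if, flat locally, $P$ is invertible modulo operators with bounded image. This is automatic when $R$ is a field. It means that $P$ is Fredholm on polar parts. The determinant of that Fredholm operator is a graded line $\sE(V)_\nu$, and these lines form a bundle $\sE(V)$ on $\omega(F)^\times$.

\medskip

{\bf Theorem} (\cite{BBE}, 1.3 and 4.5--4.10). {\it Let $(F,V,\nabla)$ be nice.

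{\rm (a)} $\sE(V)$ has a canonical flat connection $\nabla^\varepsilon$ relative to $R$, compatible with isomorphisms and base change. An absolute (i.e., relative to $k$) flat connection on $V$ extending $\nabla$ extends $\nabla^\varepsilon$ to an absolute flat connection.

{\rm (b)} $\sE$ is multiplicative for disjoint unions, direct sums and filtrations, is invariant under induction, and equals $\det V^\nabla$ on the component of $dt$ when $V$ is non-singular (see \ref{standard}).

{\rm (c)} Let $X$ be a smooth projective curve over $R$ and $D\subset X$ a divisor, \'etale over $R$, with affine complement $U$. Suppose that the family is the restriction of a bundle with connection $V_U$ on $U$ to the punctured formal neighbourhood of $D$. Then there is a canonical isomorphism
\begin{equation}\label{product}
\sE(V)_\nu\iso\det\bigl(R\Gamma_{dR}(U,V_U)[1]\bigr),\qquad \nu\in\omega(U)^\times .
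\end{equation}

The isomorphisms in {\rm (b)} and {\rm (c)} are horizontal for the relative connections, and for the absolute ones when these are given. On the right of \eqref{product} the relative connection is the constant one and the absolute connection is that of Gau\ss-Manin.}

\subsection{}
Here is the idea. Lift a derivation of $R$ to a derivation $\xi$ of $F$, and put $Z=\nabla(\xi)$, $a=\Lie_\xi(\nu)/\nu$. On the de Rham complex $P:V\to V$ the field $\xi$ acts by $Z$ in the source and by $Z+a$ in the target. To make it act on $\sE(V)_\nu$ we must give a meaning to the trace of $a$ on polar parts. That is, we must truncate the operator $a$ to polar parts in a way which is canonical up to operators of trace zero.

A commutator has a canonical truncation: truncate one of its entries. Now every function is a commutator, since
\begin{equation}\label{idea}
g\,\tau(f)=[\half(gP+Pg),f],\qquad f,g\in F .
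\end{equation}
The resulting truncation depends only on the product $g\,\tau(f)$, because $[[PgP,f],h]$ is symmetric in $f$ and $h$. A second use of the Jacobi identity gives flatness. On a global curve one truncates by projecting to the sections over $U$. Both entries of \eqref{idea} preserve these sections, so the truncation of $a$ acts on them as $a$ itself. This is the product formula.

\subsection{}
The $\varepsilon$-lines and the isomorphism of lines \eqref{product} are due to Deligne (unpublished seminar, 1984) and to \cite{BBE}; their model is Tate's proof of the residue formula \cite{T}. The connection is due to \cite{BBE}; see also the survey \cite{E}. There one uses Clifford modules to put a $\mu_2$-structure on a Heisenberg extension, and carries it over to $V$ by the kernel calculus of \cite{BS}. Horizontality of \eqref{product} is then checked by reduction to a trivial bundle over an Artinian ring. None of these steps occurs below, and we need neither the Contou-Carr\`ere symbol nor Drinfeld's theorem on the local existence of lattices.

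Later treatments have wider aims and use larger frameworks. Beilinson \cite{B} works with factorization lines in order to treat periods. Patel \cite{P} defines $\varepsilon$-factors in all dimensions by $K$-theory, and Groechenig \cite{G} makes them crystals in $\nu$ by a homotopy invariance property of $K$-theory.

The new point here is to take \eqref{idea} as the definition, together with the two arguments of section 3. Its closest precursor is \cite{BBE} 4.7, where the case $g=1$ appears as a property of the connection already constructed. The operator $\half(gP+Pg)$ is the familiar Lie derivative on half-densities, and its constant term is visible in \cite{BBE} (3.9.3). From \cite{BBE} 4.6 and 4.8 we borrow two ideas: that vector fields on the punctured disc form a perfect Lie algebra, and how to pass from a relative connection to an absolute one.

\subsection{}
The definition is also convenient for computing. Suppose that $R$ is a field and $\nabla=d+t^{-m}g\,dt+t^{1-m}\eta$, with $m\ge2$, with $g,g^{-1},\eta$ regular at $t=0$, and with $\eta$ involving only differentials of the base. For $\nu=t^{-m}dt$ the $\varepsilon$-connection has the form
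$$\Res\tr(g^{-1}dg\wedge t^{1-m}\eta)-\frac m2\,d\log\det g(0).$$
We prove this for every $\nu$, which is Theorem 5.6 of \cite{BBE}, and treat regular singularities at the same time. The global formula in genus 0 goes back to \cite{BE}.

\subsection{}
Section 2 sets up traces and determinant lines. Section 3 is the heart of the proof. Section 4 deduces the theorem, and section 5 derives the formulas. We use flat descent, cohomology and base change, the determinant of a perfect complex \cite{KM}, and Grothendieck's description of flat connections \cite{Gr}. A lemma of Deligne is quoted in \ref{lines} for the classical fact that families over a field are nice. Results of \cite{BBE} enter only in \ref{compare}, which identifies our connection with theirs and is not part of the proof.

\section{Traces and determinant lines}

This section is linear algebra over a ${\mathbb Q}$-algebra $R$. The traces are Tate's \cite{T}, and the description of determinant lines follows the pattern of \cite{Q}, \cite{PS}.

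\subsection{Traces}\label{traces}
Put $H=R((t))$ and $H_j=t^jR[[t]]$. By a {\it Tate module} we mean a topological direct summand of $H$. Finite sums of Tate modules are Tate. So are finitely generated projective modules over $R((t))$, and over $R$; we call the latter {\it finite}. A subset is {\it bounded} if it lies in some $H_j$. Maps are continuous, and $R$-linear unless we say otherwise. They preserve bounded sets, since the modules $H_j/H_{j'}$ are finite. A map is given by a matrix, so it has an evident base change.

The algebra $\sL$ of endomorphisms of a Tate module $V$ has two-sided ideals
$$\sL_+=\{\text{bounded image}\},\quad \sL_-=\{\text{open kernel}\},\quad \sL_0=\sL_+\cap\sL_- .$$
A {\it cut} of a map $Y$ is a map $Y_-$ with open kernel such that $Y-Y_-$ has bounded image. Projection of $H$ to polar parts shows that cuts exist.

Extend $u\in\sL_0$ by zero to $H$. For large $c$ it kills $H_c$ and takes values in $H_{-c}$. We define $\Tr u$ and $\det(1+u)$ on $H_{-c}/H_c$. For $Y:V\to V'$ with open kernel and $Y':V'\to V$ with bounded image one has
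\begin{equation}\label{cyclic}
\Tr(YY')=\Tr(Y'Y).
\end{equation}
Indeed, both sides are $\sum Y_{ij}Y'_{ji}$. Only finitely many $j$ contribute, by the hypotheses. For each of them $Y_{ij}=0$ if $i\ll0$, and $Y'_{ji}=0$ if $i\gg0$ by continuity, so the sum is finite. Cutting $Y'$, we see that \eqref{cyclic} also holds if $Y$ has both properties and $Y'$ is arbitrary. Hence $\Tr$ does not depend on the embedding in $H$. Nor does $\det$, since $\log\det(1-zu)=-\sum z^j\Tr(u^j)/j$.

Write $Y\sim Y'$ if $Y-Y'$ is an element of $\sL_0$ of trace zero. Thus
\begin{equation}\label{tate}
[\sL_-,\sL_+]\sim0,\qquad[\sL_0,\sL]\sim0 .
\end{equation}

For a derivation $\theta$ of $R$, a {\it $\theta$-operator} is a continuous additive $Z:V\to V$ with $[Z,r]=\theta(r)$ for $r\in R$. The map $[Z,\cdot\,]$ preserves $\sL$ and $\sL_\pm$, and for $u\in\sL_0$ and invertible $g\in1+\sL_0$,
\begin{equation}\label{dlog}
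\Tr[Z,u]=\theta(\Tr u),\qquad \Tr(Z-gZg^{-1})=\theta(\det g)/\det g .
\end{equation}
To see this, extend $Z$ to $H$, where it is the sum of a linear operator and of $\theta$ acting on coefficients. The first summand contributes zero by \eqref{tate}. For the second, these are identities for finite matrices.

\subsection{Frames}
Let $P\in\sL$ be invertible modulo $\sL_+$. A {\it model} of $P$ is an operator $p$ with $p-1\in\sL_-$ and $p-P\in\sL_+$, for example $1+(P-1)_-$. A {\it frame} of $P$ is an isomorphism
$$q:V\oplus B\iso V\oplus A,\qquad A,B\text{ finite},$$
whose {\it corner}, the component $V\to V$, is a model of $P$.

\subsection{Lemma}\label{frames}
{\it Every model $p$ is the corner of a frame.}

\begin{proof}
Let $p'$ be a model of an inverse of $P$ modulo $\sL_+$. Then $pp'=1-u$ and $p'p=1-v$ with $u,v\in\sL_0$. The squares $u^2,v^2$ factor through a finite module $B=H_{-c}/H_c$. Write $u^2=\alpha\beta$ with $\alpha:B\to V$. The map $(p,\alpha):V\oplus B\to V$ has the section $(p'(1+u),\beta)$, so its kernel $A$ is a direct summand. Every $(y,b)\in A$ satisfies $y=v^2y-(1+v)p'\alpha b$. Thus the identity of $A$ factors through a finite module, and $A$ is finite. Now $(p,\alpha)$ and a projection onto $A$ form a frame.
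\end{proof}

\subsection{The line}\label{line}
To a frame attach the graded line $\lambda_q=\det B\otimes(\det A)^{-1}$; graded lines are permuted with the Koszul sign. Adding to $q$ the identity of a finite module does not change $\lambda_q$. So in comparing frames $q,q'$ we may assume that there is an isomorphism $\beta:B\iso B'$. The corner of
$$g=q'(1\oplus\beta)q^{-1}:V\oplus A\iso V\oplus A'$$
lies in $1+\sL_0$. Extend $g$ by the identity on a complement of $V$ in $H$. For large $c$ it induces an isomorphism $H_{-c}/H_c\oplus A\iso H_{-c}/H_c\oplus A'$, whence $\det g:\det A\iso\det A'$. Together, $\det\beta$ and $\det g$ identify $\lambda_q$ with $\lambda_{q'}$. By multiplicativity of determinants these identifications are independent of $\beta$ and transitive, and adding identities does not affect them.

The common value of the $\lambda_q$ is the {\it determinant line} $\lambda(P)$. It is compatible with isomorphisms and base change. A frame with bases of $A$ and $B$, which exist locally on $\Spec R$, gives a generator $[q]$, and
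$$[gq]=\det(g)\,[q]\qquad\text{for invertible }g\in1+\sL_0.$$
We need two properties of this line.

\medskip

(i) Let $V'\subset V$ be a direct summand preserved by $P$. Suppose that the induced operators $P'$ on $V'$ and $P''$ on $V/V'$ are invertible modulo $\sL_+$. Choose a complement to $V'$. Frames of $P'$ and $P''$, with a cut of the off-diagonal block of $P$, form a triangular frame of $P$. This gives
\begin{equation}\label{mult}
\lambda(P)=\lambda(P')\otimes\lambda(P'').
\end{equation}
The choices are irrelevant, since the determinant of a triangular matrix is the product of those of its diagonal blocks. For direct sums \eqref{mult} is associative and commutative, as it is for finite modules.

\medskip

(ii) Let $V$ be discrete, so that $P$ is Fredholm and is its own model. Then $\lambda(P)$ {\it is the determinant of the complex} $P:V\to V$ in degrees $-1,0$. Recall from \cite{KM} that the determinant of a perfect complex is functorial for quasi-isomorphisms, multiplicative in exact sequences, and compatible with base change.

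Indeed, a frame with top row $(P,\alpha)$ identifies $A$ with the kernel of $(P,\alpha)$. So it gives a quasi-isomorphism from a complex $A\to B$ to ours. Two frames with the same $\alpha$ differ by a triangular matrix whose diagonal consists of $1_V$ and the resulting identification $A\iso A'$. They therefore give the same isomorphism of lines. It remains to enlarge $\alpha$ by some $\alpha':B'\to V$. Lift $\alpha'$ through $(P,\alpha)$ to $w:B'\to V\oplus B$. The frame $(q\oplus1_{B'})(1+w)$ has top row $(P,\alpha,\alpha')$, and its complex is an extension of $1:B'\to B'$ by $A\to B$. Since $\det(1+w)=1$, the isomorphism is again the same. By construction, an isomorphism $(g_0,g_1)$ of complexes acts on frames by $q\mapsto g_1qg_0^{-1}$.

\subsection{Lemma}\label{pairs}
{\it Let $Z_0,Z_1$ be $\theta$-operators with $Z_1-Z_0\in\sL_-$ and $Z_1P-PZ_0\in\sL_+$. Given a frame with bases, extend them to $B$ and $A$ by letting $\theta$ act on coordinates. Then
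\begin{equation}\label{action}
\langle Z_0,Z_1\rangle[q]=\Tr(Z_1-qZ_0q^{-1})\,[q]
\end{equation}
defines a $\theta$-operator on $\lambda(P)$ which is independent of $q$. It depends on $Z_1$ only up to $\sim$, and the construction preserves sums and brackets.

It is compatible with \eqref{mult} if $Z_0,Z_1$ preserve $V'$. If $V$ is discrete and $Z_1P=PZ_0$, it is the action of $(Z_0,Z_1)$ on the determinant of the complex.}

\begin{proof}
The map $Z_1q-qZ_0$ is linear, and its corner $Z_1p-pZ_0$ vanishes modulo $\sL_-$ and modulo $\sL_+$. So $Z_1=W+u$, where $W=qZ_0q^{-1}$ and $u\in\sL_0$. Replacing $q$ by $gq$ adds $\theta(\det g)/\det g$ to $\Tr u$, by \eqref{dlog}, which proves independence of $q$. For a second pair,
$$[Z_1,Z_1']-[W,W']=[W,u']-[W',u]+[u,u']$$
has trace $\theta\Tr u'-\theta'\Tr u$, so brackets are preserved. Compatibility with \eqref{mult} is additivity of the trace on triangular matrices. Finally, over the dual numbers the semilinear automorphism $(1+\epsilon Z_0,1+\epsilon Z_1)$ of the complex carries $q$ to $(1+\epsilon u)q$.
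\end{proof}

\section{The commutator splitting}

Here we attach to every function a preferred cut and show that this rule is compatible with brackets of vector fields. We fix a family with $F$ a product of copies of $R((t))$, and a form $\nu$. Thus $V$ is a Tate module, $[P,f]=\tau f$ for $f\in F$, and $\tau t$ is invertible.

\subsection{Cutting a commutator}
For $Y,Y'\in\sL$ put
$$\{Y,Y'\}=[Y_-,Y'].$$
This is a cut of $[Y,Y']$. By \eqref{tate} it is well defined up to $\sim$, and
\begin{equation}\label{skew}
\{Y,Y'\}\sim[Y_-,Y'_-]\sim-\{Y',Y\}.
\end{equation}
For $f,h\in F$ and a $\theta$-operator $Z$, the Jacobi identity gives
\begin{gather}
\{[Y,f],h\}\sim[[Y_-,f],h]=[[Y_-,h],f]\sim\{[Y,h],f\},\label{jac}\\
[Z,\{Y,Y'\}]\sim\{[Z,Y],Y'\}+\{Y,[Z,Y']\}.\label{leib}
\end{gather}

For $g\in F$ set
$$P_g=\half(gP+Pg)=gP+\half\tau g ,$$
so that $[P_g,f]=g\,\tau f$. For $a\in F$ define
\begin{equation}\label{sigma}
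\sigma(a)=\sigma_\nu(a)=\{P_{a/\tau t},\,t\}.
\end{equation}
This is a cut of $a$. Up to $\sim$, it is $R$-linear in $a$ and compatible with base change.

\subsection{Proposition}\label{key}
{\it For all $f,g\in F$ one has $\sigma(g\,\tau f)\sim\{P_g,f\}$. In particular $\sigma$ does not depend on the coordinate $t$.}

\begin{proof}
We have $[\half PgP,f]=P_{g\tau f}$ and $[gP,f]=g\,\tau f$. So \eqref{jac} yields
\begin{equation}\label{swap}
\{P_{g\tau f},h\}\sim\{P_{g\tau h},f\},\qquad \{g\,\tau f,h\}\sim\{g\,\tau h,f\}.
\end{equation}
In the first relation take $h=t$ and replace $g$ by $g/\tau t$.
\end{proof}

\subsection{Symmetries}
Let $\theta$ be a derivation of $R$ and $\xi$ a continuous derivation of $F$ extending it. The field $[\xi,\tau]$ is $R$-linear, so $[\xi,\tau]=-a\tau$ for some $a\in F$; equivalently, $\Lie_\xi\nu=a\nu$. A {\it symmetry} of the family over $\xi$ is a $\theta$-operator $Z$ on $V$ such that
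$$[Z,f]=\xi f\quad(f\in F),\qquad[Z,P]=-aP .$$
This says that $Z$ lifts $\xi$ and preserves $\nabla$, a condition independent of $\nu$. We write $a=a_Z$. Symmetries form a Lie algebra, and
$$a_{[Z,Z']}=\xi a_{Z'}-\xi'a_Z .$$
For example, $\nabla(\xi)$ is a symmetry if $\xi$ is vertical ($\theta=0$), and for every $k$-linear $\xi$ if $\nabla$ is absolute and flat.

\subsection{Proposition}\label{flat}
{\it The map $Z\mapsto Z+\sigma(a_Z)$ preserves brackets up to $\sim$.}

\begin{proof}
Put $a=a_Z$. Since $aPg=Pag-g\,\tau a$, we have
$$[Z,P_g]=P_{\xi g-ag}+\half g\,\tau a .$$
Write $b\in F$ as $g\,\tau t$. Then $\xi b=(\xi g-ag)\,\tau t+g\,\tau(\xi t)$. By \eqref{leib}, then \ref{key} and the second relation in \eqref{swap},
\begin{align*}
[Z,\sigma(b)]&\sim\{P_{\xi g-ag},t\}+\{P_g,\xi t\}+\half\{g\,\tau a,t\}\\
&\sim\sigma(\xi b)+\half\{b,a\}.
\end{align*}
Let $Z'$ be a second symmetry and $a'=a_{Z'}$. By \eqref{skew} we have $[\sigma(a),\sigma(a')]\sim\{a,a'\}$. Hence
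\begin{align*}
[Z+\sigma(a),Z'+\sigma(a')]\sim{}&[Z,Z']+\sigma(\xi a'-\xi'a)\\
&+\half\{a',a\}-\half\{a,a'\}+\{a,a'\},
\end{align*}
and the last three terms cancel by \eqref{skew}.
\end{proof}

\section{The connection and the product formula}

We now prove Theorem \ref{main}. Over a smooth base the connection is given by Proposition \ref{eps}; subsections \ref{relative} and \ref{absolute} put it in the form that makes sense over any base. The lines and the isomorphisms between them will be canonical and compatible with base change. By flat descent we may therefore assume, whenever we wish, that $F$ is a product of copies of $R((t))$.

\subsection{The lines}\label{lines}
For a nice family put $\sE_\nu=\sE(V)_\nu=\lambda(P)$. Niceness does not depend on $\nu$, since changing $\nu$ multiplies $P$ by a unit of $F$. For a symmetry $Z$ we have $(Z+a_Z)P=PZ$. So Lemma \ref{pairs} gives a $\theta$-operator on $\sE_\nu$,
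\begin{equation}\label{def}
Z^\varepsilon=\langle Z,\,Z+\sigma(a_Z)\rangle .
\end{equation}

\medskip

{\it Remark.} Let $R$ be a field and $F=R((t))$. By \cite{D1} II.6.21, whose proof by a cyclic vector works over any field of characteristic 0, there are $R[[t]]$-lattices $L_0\subset L_1$ such that $\nabla(t\partial_t)$ induces a bijection $V/L_0\to V/L_1$, and $\dim L_1/L_0$ is the irregularity $i(\nabla)$. If $\nu$ has valuation $\ell$, then $P$ induces a bijection $V/L_0\to V/t^{-\ell-1}L_1$. Hence the family is nice, and $\sE_\nu$ has degree $i(\nabla)+(\ell+1)\,{\rm rk}\,V$.

\subsection{Proposition}\label{eps}
{\it The map $Z\mapsto Z^\varepsilon$ preserves sums and brackets, and $\nabla(\xi)^\varepsilon=0$ for vertical $\xi$.}

\begin{proof}
The first claim follows from \ref{pairs} and \ref{flat}. Vertical fields act on the line $\sE_\nu$ by scalars, so their brackets act by zero. But
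$$2f\partial_t=[\partial_t,tf\partial_t]-[t\partial_t,f\partial_t].$$
\end{proof}

\subsection{The relative connection}\label{relative}
Call two points with values in an algebra $T$ {\it close} if they agree modulo a nilpotent ideal $I$. As in \cite{Gr}, a flat connection is a system of isomorphisms between the fibres at close points, transitive and compatible with base change in $T$. For a connection relative to $R$ one considers only pairs lying over the same point $R\to T$.

Fix such a point and let $s=(s_1,\dots,s_j)$ be variables. Let $\nu(s)$ be an invertible form over $T[s]$ which is constant modulo $I$. The $\partial/\partial s_i$ are commuting symmetries of the family over $T[s]$. By \ref{eps} they define an integrable connection on $\sE_{\nu(s)}$ relative to $T$. In a frame $q$ its form is
\begin{equation}\label{form}
\Tr\bigl(d_sq\cdot q^{-1}+\sigma(d_s\nu/\nu)\bigr).
\end{equation}
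Hence it is compatible with base change in $T$ and with polynomial substitutions in $s$, and it is the constant connection modulo $I$.

Locally on $\Spec T$ choose a generator of $\sE_{\nu(s)}$ which is horizontal modulo $I$. Its connection form is closed and has coefficients in $I[s]$, so it equals $d_sh$ with $h\in I[s]$. Multiplying the generator by $e^{-h}$ makes it horizontal, and a horizontal generator is unique up to $T^\times$. This identifies all the fibres $\sE_{\nu(c)}$, $c\in T^j$.

For close $\nu,\nu'$ we obtain from the path $(1-s)\nu+s\nu'$ the {\it parallel transport} $\sE_\nu\iso\sE_{\nu'}$. Any other path from $\nu$ to $\nu'$ which is constant modulo a nilpotent ideal gives the same map, as one sees by interpolating linearly between the two paths. Transitivity follows from the affine family through three close forms. This is the relative connection $\nabla^\varepsilon$.

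\subsection{The absolute connection}\label{absolute}
Let $x,x':R\to T$ be close maps of $k$-algebras. Call an isomorphism between the pull-backs of an object by $x$ and $x'$ {\it small} if it is the identity modulo a nilpotent ideal. A small isomorphism $\phi:F_x\iso F_{x'}$ of topological $T$-algebras exists locally: lift the coordinates. Small automorphisms are exponentials of vertical fields which vanish modulo a nilpotent ideal.

An absolute flat connection extending $\nabla$ lifts each such $\phi$ to a small isomorphism $\phi_V:(V_x,\nabla)\iso(V_{x'},\nabla)$, compatibly with composition and base change, in such a way that $(\exp\xi)_V=\exp\nabla(\xi)$. When $R$ is smooth over $k$, or a field, this is the usual notion, by Taylor's formula.

For close points $(x,\nu)$ and $(x',\nu')$ of $\omega(F)^\times$ consider
$$\sE_{x,\nu}\iso\sE_{x',\phi\nu}\iso\sE_{x',\nu'},$$
where the first arrow is induced by $\phi_V$ and the second is parallel transport. To see that the composition is independent of $\phi$, we must show that a small automorphism $\exp\nabla(\xi)$ acts by parallel transport. The automorphism $\Phi=\exp(s\nabla(\xi))$ of the family over $T[s]$ carries $\nu$ to a path $\nu(s)$, and $\Phi^{-1}\partial_s\Phi=\partial_s+\nabla(\xi)$. By \ref{eps} this symmetry acts on $\sE_\nu[s]$ as $\partial_s$. So $\Phi$ takes constant sections to horizontal ones, and we set $s=1$.

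Transitivity holds because $\phi_V$, being an isomorphism of families, commutes with parallel transport. This proves part (a) of the theorem.

\medskip

For a form $\nu$ defined over $R$, and $\xi$ lifting $\theta$, the covariant derivative on $\sE_\nu$ is the expected one:
\begin{equation}\label{first}
\nabla^\varepsilon(\theta)=\nabla(\xi)^\varepsilon .
\end{equation}
Indeed, put $Z=\nabla(\xi)$, $a=a_Z$, and take $x=1+\epsilon\theta$, $x'=1$ over the dual numbers. The first arrow carries a frame $q$ to $q_0=(1+\epsilon Z)q(1-\epsilon Z)$, and $\nu$ to $(1+\epsilon a)\nu$. Along the path $(1+(1-s)\epsilon a)\nu$ the frame $(1+s\epsilon\sigma(a))q_0$ is horizontal, by \eqref{form}. At $s=1$ it equals $\bigl(1+\epsilon(Z+\sigma(a)-qZq^{-1})\bigr)q$, as required.

\subsection{Local compatibilities}\label{standard}
We prove part (b). An isomorphism of $\varepsilon$-lines which commutes with base change and with the operators $\partial_s^\varepsilon$ is horizontal for the relative connections. If it also commutes with the maps induced by the $\phi_V$, it is horizontal for the absolute ones.

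\medskip

(i) {\it Sums and filtrations.} Let $V$ have a finite filtration, preserved by the connection, with ${\rm gr}\,V$ projective and nice. Then \eqref{mult} gives
$$\sE(V)=\textstyle\bigotimes_i\sE({\rm gr}_iV).$$
Choose the cut in \eqref{sigma} to be triangular. Then $\sigma(a)$ preserves the filtration and induces $\sigma(a)$ on each quotient. So the isomorphism is horizontal by \ref{pairs}; it commutes with $\phi_V$ because it is canonical. Direct sums are a special case, and so is the identification $\sE(\prod V_i)=\boxtimes\,\sE(V_i)$ over $F=\prod F_i$.

\medskip

(ii) {\it Induction.} Let $F\to F'$ be a continuous homomorphism between algebras as in \ref{main}; it is finite \'etale.\footnote{Locally, and modulo a nilpotent ideal, it sends $t$ to $z^e$ times a unit of $R[[z]]$, with $e>0$.} Let $V'$ be nice over $F'$, and let $V$ be $V'$ regarded as an $F$-module. For $\nu\in\omega(F)^\times$ the Tate module and the operator $P$ are the same for $V$ and $V'$, so
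$$\sE(V')_\nu=\sE(V)_\nu .$$
The two maps $\sigma$ agree on $F$, by \ref{key} applied to $F'$ with $f$ the coordinate of $F$. Every small $\phi$ extends to $F'$ by \'etaleness. So the connections agree.

\medskip

(iii) {\it The non-singular case.} Let $F=R((t))$ and $V=F\otimes_RV^\nabla$. A coordinate $z$ on $F$ gives a frame $V\oplus V^\nabla\iso V$ of $\nabla(\partial_z)$. It is the identity on $V^\nabla[[z]]$, is $\partial_z$ on $z^{-1}V^\nabla[z^{-1}]$, and is $z^{-1}$ on the extra summand. We get $\iota_z:\sE_{dz}\iso\det V^\nabla$. Every form $\nu$ in the component of $dt$ is close to some $dz$, and two such $z$ are close. Define
$$\sE_\nu\iso\det V^\nabla$$
as parallel transport followed by $\iota_z$. If $z,z'$ are close coordinates over close points $x,x'$, let $\phi$ send $z$ to $z'$. Then $\phi_V$ carries one frame to the other, and by \ref{absolute} it induces the connection isomorphism $\sE_{x,dz}\iso\sE_{x',dz'}$. For $x=x'$ this uses only the relative connection. So our isomorphism is independent of $z$ and horizontal.

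\subsection{The product formula}
We prove part (c). After base change $\nu$ is defined over $R$. Put $M=\Gamma(U,V_U)$, so that $V=F\otimes_{\sO(U)}M$.

\medskip

(a) {\it There is a projector $\pi$ of $V$ onto $M$ which is a cut of $1$.} Let $J\subset F$ consist of the regular formal functions vanishing on $D$. The complex $\sO(U)\to F/J$ computes $R\Gamma(X,\sO(-D))$. Since $U$ is affine, $H^0$ vanishes on every fibre. Hence $H^0=0$ and $H^1$ is finite. So there is a projector $\pi_0:F\to\sO(U)$ whose kernel is open and bounded. Write $M$ as the image of an idempotent matrix $e$ over $\sO(U)$, and take $\pi=e\pi_0$.

\medskip

(b) Thus $M$ is a discrete direct summand of $V$, preserved by $P$, and $V/M$ is bounded. Niceness says exactly that $P$ is Fredholm on $M$. On $V/M$ the identity is a frame of $P$, which trivializes its line. By \eqref{mult} and \ref{line}(ii), $\sE_\nu$ is the determinant of $P:M\to M$. Multiplication by $\nu$ in the target turns this complex into the de Rham complex. This defines \eqref{product}.

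\medskip

(c) Let $Z$ be a symmetry which comes from $U$, so that it preserves $M$ and $a=a_Z$ lies in $\sO(U)$. Write $a\nu=\sum g_i\,df_i$ with $f_i,g_i\in\sO(U)$. By \ref{key},
$$\sigma(a)\sim\sum\,[P_{g_i}\pi,f_i].$$
The right side takes values in $M$ and equals $a$ on $M$. The pair in \eqref{def} therefore induces $(Z,Z)$ on $V/M$, which kills the identity frame, and $(Z,Z+a)$ on $M$, which is the Lie derivative on the de Rham complex. By \ref{pairs}, {\it the isomorphism \eqref{product} carries $Z^\varepsilon$ to the Lie derivative.}

Taking $Z=\partial_s$ proves horizontality for the relative connections. Over a smooth base, taking $Z=\nabla(\xi)$ proves it for the absolute ones, since the Gau\ss-Manin derivative along $\theta$ is the Lie derivative along any lift $\xi$ of $\theta$ to $U$.

\medskip

(d) Over any base, the Gau\ss-Manin isomorphism between close points $x,x'$ is induced by $\phi_V$ for any small $\phi:\sO(U_x)\iso\sO(U_{x'})$. Such a $\phi$ extends to $F$. Indeed, if $t$ is a local equation of $D$, then $\phi$ agrees, by \'etaleness of $t$ near $D$, with the small isomorphism $F_x\iso F_{x'}$ sending $t$ to $\phi(t)$. The isomorphism \eqref{product} depends only on $M\subset V$ and $P$, so it commutes with $\phi_V$. By (c) it carries the parallel transport from $\phi\nu$ to $\nu'$ to the identity. The theorem is proved. \hfill$\square$

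\subsection{Comparison}\label{compare}
Our lines and connections are those of \cite{BBE}. A frame which is the identity on a lattice $L$ presents the induced operator on $V/L$ as in \cite{BBE} (2.5.1), and this identifies the lines. The relative connection of \cite{BBE} 3.10, 4.5 is given by a rule $\sigma'_\nu$ for cutting functions, the horizontal deformations of a frame being $(1+\epsilon\sigma'_\nu(a))q$. It is extended to an absolute connection as in \ref{absolute}. So we need only see that $\sigma'_\nu\sim\sigma_\nu$.

Let $a=g\,\tau h$. Replacing $\nu$ by $f\nu$ replaces $P$ by $f^{-1}P$ and $g$ by $fg$, so it adds $\half gf^{-1}\tau f$ to $P_g$. By \eqref{swap},
$$\sigma_{f\nu}(a)\sim\sigma_\nu(a)+\half\{a/f,f\}.$$
By \cite{BBE} (3.6.1) and 3.8 the same rule holds for $\sigma'$. So the functional $\Tr(\sigma'_\nu-\sigma_\nu)$ on $F$ is independent of $\nu$. It kills $\tau(F)$, because $\sigma'_\nu$ is $\tau$-invariant (\cite{BBE} 4.7), which means that $\sigma'_\nu(\tau h)\sim\{P,h\}$. Since $\partial_tF+t\partial_tF=F$, it is zero.

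\section{Explicit formulas}

In this section the base is a field $K\supset k$. We evaluate the trace \eqref{action} in a frame made of monomials. The way we split the computation is close to that of \cite{BBE} 5.6.

\subsection{The setting}
Let $K'/K$ be a finite extension, $F=K'((t))$, $V=F^n$, $L=K'[[t]]^n$. Let $\pi$ be the projection onto $N=t^{-1}K'[t^{-1}]^n$ along $L$. Subscripts denote coefficients of powers of $t$. Consider an absolute flat connection
$$\nabla=d+\sA,\qquad\sA=\sA_t+\sA_x,\qquad\sA_t=t^{-m}g\,dt,\qquad\sA_x=t^{1-m}\eta,$$
where $g$ and $\eta$ are matrices of power series with coefficients in $K'$ and $\Omega^1_{K'/k}$ respectively. Assume either that $m\ge2$ and $g_0$ is invertible (the {\it admissible} case), or that $m=1$ (the {\it regular singular} case). Let $\nu=ut^\ell dt$ with $u\in K'[[t]]^\times$, and put $r=\ell+m$. Then
$$P=t^{-r}G,\qquad G=u^{-1}Q,\qquad Q=g+t^m\partial_t .$$

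Define an automorphism $\Gamma$ of $N=V/L$ as follows. If $m\ge2$, then $G$ is an automorphism of every $t^jL$, and $\Gamma$ is the induced map. If $m=1$, then $Q$ acts on $t^jL/t^{j+1}L$ by $g_0+j$. So its generalized kernel in $V/L$ has finite dimension and a unique $Q$-stable complement. Let $e$ be the projector onto that kernel and put $\Gamma=u^{-1}(Q+e)$. In both cases $\bar G=\Gamma\oplus1_L$ is an invertible model of $G$.

Write $t^{-r}N\oplus B=N\oplus A$, where $A$ and $B$ are spanned by monomials and one of them is zero. Let $S:V\oplus B\iso V\oplus A$ be $t^{-r}$ on $N$ and the identity on $L$ and $B$. Then $q=S(\bar G\oplus1_B)$ is a frame of $P$. It gives
$$\sE_\nu=\det B\otimes(\det A)^{-1}=(\det\nolimits_KK'^{\,n})^{\otimes r}.$$
Let $\nabla^0$ be the connection on this line induced by $d$ on $K'^{\,n}$. We write $\tr$ for the trace of a matrix, and normalize residues by $\Res(\beta\wedge dt/t)=\beta$ for $\beta\in\Omega^1_{K'/k}$.

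\subsection{Theorem}
(\cite{BBE} 5.4, 5.6.) {\it The form $\nabla^\varepsilon-\nabla^0$ is the trace from $K'$ to $K$ of
$$\psi+(\ell+m)\Res\Bigl(\tr\sA_x\wedge\frac{dt}t\Bigr)+n\Bigl(\frac\ell2+m\Bigr)d\log u_0-\Res(d\log u\wedge\tr\sA),$$
where $\psi=0$ if $m=1$, while for $m\ge2$
$$\psi=\Res\tr(g^{-1}dg\wedge\sA_x)-\frac m2\,d\log\det g_0 .$$}

\begin{proof}
(a) A finite extension of $K$ splits $K'$, so by \ref{standard}(i) we may assume that $K'=K$. Let a derivation $\theta$ of $K/k$ act on $F$ through the coefficients. The corresponding symmetry is $Z=\theta+\alpha$, where $\alpha=\sA_x(\theta)$, and $a=a_Z=\theta(u)/u$ is a power series. Flatness says that $[Z,Q]=0$, whence $(Z+a)G=GZ$. By \eqref{first} and \eqref{action}, the value of our form on $\theta$ is the sum of
\begin{align*}
T_1&=\Tr\bigl(\sigma(a)-\pi a\bigr),\\
T_2&=\Tr\bigl(Z+\pi a-S(Z+\pi a)S^{-1}\bigr),\\
T_3&=\Tr\bigl(Z+\pi a-\bar GZ\bar G^{-1}\bigr).
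\end{align*}
From now on a prime denotes $\partial_t$.

\medskip

(b) Put $w=ut^\ell$. By \eqref{sigma} we have $\sigma(a)=[\pi Y,t]=\pi a+[\pi,t]Y$, where
$$Y=P_{aw}=a\partial_t+at^{-m}g+\half(a'+aw'/w).$$
The operator $[\pi,t]$ sends $t^{-1}v$ to $-v$ for $v\in K^n$, and kills the other monomials. Therefore
$$T_1=-\Res(a\tr\sA_t)-\half n\ell\,a_0 .$$

(c) The map $S$ commutes with $\theta$. The diagonal blocks of $\alpha+\pi a$ are $\alpha_0+a_0$ on $N$, are $\alpha_0$ on $L$, and are zero on $A$ and $B$. Conjugation by $S$ replaces $N$ by $t^{-r}N$. Hence
$$T_2=r\,(\tr\alpha_0+na_0).$$

(d) Only the block $N\to N$ contributes to $T_3$. It is
$$\pi(Z+a)\pi-\Gamma\,\pi Z\pi\,\Gamma^{-1}.$$
If $m=1$ it vanishes, since $Z$ then acts on $V/L$ and commutes there with $Q$ and $e$. As $\alpha$ is regular in this case, $T_1+T_2$ is the asserted value.

Let $m\ge2$. Then $\Gamma\,\pi Z\pi=\pi GZ\pi=\pi(Z+a)G\pi$. Also $[\pi,G]$ kills $L$ and takes values in $L$, which $\theta+a$ preserves. So the block is $\pi\alpha[\pi,G]\Gamma^{-1}$, and
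$$T_3=\Tr\bigl(G^{-1}\alpha[\pi,G]\bigr).$$
Write $G=\gamma+\delta$ with $\gamma=u^{-1}g$ and $\delta=u^{-1}t^m\partial_t$. The operators $G^{-1}-\gamma^{-1}$, $\alpha$ and $[\pi,G]$ raise valuations by at least $m-1$, $1-m$ and $1$ respectively. Their product has zero diagonal, so we may replace $G^{-1}$ by $\gamma^{-1}$.

For $i\ge0$ the operator $[\pi,t^i]$ sends $t^jv$ to $-t^{i+j}v$ if $-i\le j<0$, and to zero otherwise. Summing diagonal entries, we find
\begin{align*}
\Tr\bigl(\gamma^{-1}\alpha[\pi,\gamma]\bigr)&=-\Res\tr(\gamma^{-1}\alpha\gamma')\,dt\\
&=-\Res\tr(g^{-1}\alpha g')\,dt+\Res\bigl(\tr\alpha\cdot u'dt/u\bigr),\\
\Tr\bigl(\gamma^{-1}\alpha[\pi,\delta]\bigr)&=\sum_{j=1-m}^{-1}(-j)\tr(g_0^{-1}\alpha_{1-m})
=\frac{m(m-1)}2\tr(g_0^{-1}\alpha_{1-m}).
\end{align*}

(e) The relation $[Z,Q]=0$ reads $[\alpha,g]=t^m\alpha'-\theta(g)$. Its right side is regular, so $\tr(g^{-1}\alpha g')$ and $\tr(g^{-1}g'\alpha)$ have the same residue. Multiplying the relation by $g^{-1}$ and taking the constant term of the trace gives
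$$(m-1)\tr(g_0^{-1}\alpha_{1-m})=-\theta(\det g_0)/\det g_0 .$$
Hence $T_3=\psi(\theta)+\Res(\tr\alpha\cdot u'dt/u)$. Finally, the value of $\Res(d\log u\wedge\tr\sA)$ on $\theta$ is $\Res(a\tr\sA_t)-\Res(\tr\alpha\cdot u'dt/u)$. Adding $T_1$, $T_2$ and $T_3$ gives the theorem.
\end{proof}

\subsection{Example}
Let $K=k(x)$, $U=\Spec K[z]$, $\nabla=d+d(xz^2)$ and $\nu=dz$. At infinity $t=1/z$, $m=3$, $g=-2x$, $\ell=-2$, $u=-1$, and the theorem gives $-\frac32\,d\log x$. On the other side, $H^1_{dR}$ is spanned by $dz$, and $(1+2xz^2)\,dz$ is exact. So the Gau\ss-Manin form is $-\frac12\,d\log x$, as the Gaussian integral predicts. The two forms differ by $d\log x$, in agreement with the fact that \eqref{product} sends $[q]$ to $\pm2x\,dz$.

\end{document}
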